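\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Cs}{\hat{C}_{\mathrm{sync}}}
\newcommand{\Cu}{\hat{C}_{\mathrm{unsync}}}

\begin{document}

\title{Energy-Efficient Communication over the\\
Unsynchronized Diamond Network: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relays save energy by making their signals add coherently at the
destination, which appears to require synchronized clocks. Kolte, Niesen,
and Gupta showed that, in the symmetric Gaussian diamond network,
synchronization errors with mean drift $\mu\approx1$ reduce the capacity
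per unit energy by at most a factor $29/\mu$. We give a short proof of
this result that also removes the constant $29$. The proof converts an
arbitrary code for the synchronized network into one for the
unsynchronized network, and its only tool is the weak law of large
numbers. Neither capacity needs to be estimated. Separately, we give short
proofs of the explicit capacity bounds of those authors, improving their
upper bound by a factor of four.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Consider a source that reaches its destination through $K$ parallel
relays, with gain $g$ on each link into a relay and gain $h$ on each link
out of one. Much of the energy saved by the relays comes from beamforming.
If the clocks of the nodes drift and jitter, symbols are randomly
duplicated and deleted, and the relay signals fall out of alignment. One
might expect the savings to be lost as a result.

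Kolte, Niesen, and Gupta~\cite{kolte14} proved that they are not. Their
main result compares the capacities per unit energy of this diamond
network with and without synchronization:
\begin{equation}
    \label{eq:old}
    \Cu\geq\frac{\mu}{29}\Cs,
\end{equation}
where $\mu$ is the mean number of received copies of a transmitted symbol.
They deduce~\eqref{eq:old} from the two estimates
\begin{equation}
    \label{eq:oldbounds}
    \Cs\leq\frac{2}{\ln2}G,\qquad
    \Cu\geq\frac{\mu}{10}G,\qquad\text{where }
    G\defeq\min\bigl\{Kg,\sqrt{Kgh},Kh\bigr\}.
\end{equation}
The first estimate optimizes a five-case capacity bound imported
from~\cite{niesen13}. The second follows a binary code through both hops.
It requires bounding the inter-symbol interference on each hop,
interleaving against correlated noise, choosing powers in three regimes,
and evaluating a binary-input capacity numerically. This raises the
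question of whether the two networks can be compared directly.

\subsection{Summary of Results}

We show by a direct comparison that $\Cu\geq\mu\Cs$. Fix any code for the
synchronized network. Each transmitter repeats each code symbol many
times. Each receiver adds up the samples in the middle of the interval in
which it expects that symbol, and discards those near the ends. With high
probability, every symbol boundary on every link falls among the discarded
samples. The nodes then see \emph{exactly} the synchronized network. There
is no interference to estimate, and so nothing about the code needs to be
known.

This is the entire proof of~\eqref{eq:old}. Since the
estimates~\eqref{eq:oldbounds} are of interest in their own right, we
prove them as well. The upper bound reduces to a variance computation for
a random cut. The lower bound reduces to ordinary amplify-and-forward over
the synchronized network, with one choice of powers for all $g$, $h$,
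and $K$.

\subsection{Related Work}

Modeling synchronization errors by insertions and deletions goes back to
Dobrushin~\cite{dobrushin67}. Huang, Niesen, and Gupta~\cite{huang13}
found that such errors multiply the capacity per unit energy of the
point-to-point Gaussian channel by exactly $\mu$. Their scheme is
pulse-position modulation with guard spaces.

The closest earlier work is~\cite{kolte14}, which contains the only
previous proof of~\eqref{eq:old} known to us. We take from it the
attenuated inner repetition code and the normalized sums at the receivers.
Guard spaces are a standard device, used for this error model
in~\cite{huang13}. Our contribution is the observation that the two
together reproduce the synchronized network exactly, so that the outer
code and the relay functions can be arbitrary. For instance, the bursty
schemes of~\cite{schein01,parvaresh13}, which cannot be used directly
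without synchronization, can serve as outer codes.

Amplify-and-forward for the synchronized diamond network was studied
in~\cite{schein01,niesen13}, and Dana and Hassibi~\cite{dana06} obtained
an energy gain of order $\sqrt{K}$ in a related model. Niesen and
Diggavi~\cite{niesen13} approximated the capacity of the symmetric network
uniformly in $K$. Our upper bound uses their insight that relays on the
destination side of a cut can predict the signal arriving at the
destination. We carry out this prediction with the sampling estimator of
Horvitz and Thompson~\cite{horvitz52}, in the spirit of Maurey's empirical
method. No result of the works discussed here is assumed in our proofs.

\subsection{Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main}
states the results. Section~\ref{sec:compare} proves the comparison of the
two networks. Section~\ref{sec:bounds}, which is independent of it, proves
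the explicit bounds.

\section{System Model}
\label{sec:model}

The model is that of~\cite{kolte14}. We write $\log$ for the binary
logarithm, $\ln$ for the natural logarithm, and $\|\cdot\|$ for the
Euclidean norm.

\subsection{Insertion/Deletion Channel}

An insertion/deletion channel (IDC) draws i.i.d.\ states
$s[1],s[2],\ldots\in\{0,1,2,\ldots\}$ with mean $\mu\in(0,\infty)$. Given
an input $x\in\R^T$, it replaces each symbol $x[t]$ by $s[t]$ consecutive
copies. The resulting string is cut or padded with zeros at its end to
have length $L\defeq\lfloor\mu T\rfloor$. The IDC is thus a random map
$J\colon\R^T\to\R^L$. The states are also assumed to have finite variance
in~\cite{kolte14}, but we do not need this.

\subsection{Unsynchronized Diamond Network}

Fix $K\geq1$ and $g,h>0$. When the source sends $x\in\R^T$ and relay $k$
sends $v_k\in\R^T$, relay $k$ and the destination observe
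\begin{equation*}
    y_k=\sqrt{g}\,J_kx+z_k
    \qquad\text{and}\qquad
    y=\sqrt{h}\sum_{k=1}^KJ_{K+k}v_k+z,
\end{equation*}
respectively. Here $J_1,\ldots,J_{2K}$ are IDCs with mean $\mu$, and
$z_1,\ldots,z_K,z$ are standard Gaussian vectors in $\R^L$. They are
independent of each other and of the message $w$, which is uniform on
$\{1,\ldots,M\}$. The \emph{synchronized} network is the special case in
which all states equal one, so that each IDC is the identity.

A $(T,M,P_1,P_2,\varepsilon)$ code specifies an encoder $x=f(w)$, relay
functions $v_k=f_k(y_k)$, and a decoder $\hat{w}=\phi(y)$. We require that
$\|x\|^2\leq TP_1$ and $\|v_k\|^2\leq TP_2$ always hold, and that
$\Pp(\hat{w}\neq w)\leq\varepsilon$. The \emph{energy} of the code is
$T(P_1+KP_2)$. The block length and both powers are design parameters.

\begin{definition}
Call $\hat{R}>0$ \emph{achievable} if, for each $\varepsilon>0$ and all
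sufficiently large $M$, some $(T,M,P_1,P_2,\varepsilon)$ code has energy
at most $(\log M)/\hat{R}$. The supremum of the achievable values is the
\emph{capacity per unit energy}, written $\Cs$ for the synchronized
network and $\Cu$ for the unsynchronized one.
\end{definition}

\section{Main Results}
\label{sec:main}

Our first theorem contains the main result~\eqref{eq:old}
of~\cite{kolte14}.

\begin{theorem}
    \label{thm:compare}
    For any number of relays $K$, gains $g,h$, and mean drift $\mu$,
    \begin{equation*}
        \Cu\geq\mu\Cs.
    \end{equation*}
\end{theorem}

The proof is in Section~\ref{sec:compare}. No larger universal constant
can multiply $\mu$, since equality holds when all states equal one. The
second theorem, proved in Section~\ref{sec:bounds}, involves no
synchronization errors.

\begin{theorem}
    \label{thm:bounds}
    With $G=\min\{Kg,\sqrt{Kgh},Kh\}$, the synchronized network satisfies
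    \begin{equation*}
        \frac{G}{10}\leq\Cs\leq\frac{G}{2\ln2}.
    \end{equation*}
\end{theorem}

This upper bound is one quarter of the one in~\eqref{eq:oldbounds}. The
other estimate in~\eqref{eq:oldbounds} is immediate from the two theorems.

\begin{corollary}
    The unsynchronized network satisfies $\Cu\geq\mu G/10$.
\end{corollary}

\begin{remark}
    \label{rem:unequal}
    Suppose the IDCs into and out of relay $k$ have means $\mu_{1,k}$ and
    $\mu_{2,k}$. As in~\cite{kolte14}, each relay may then use its own
    block length and power, and the energy of a code is the sum of the
    energy budgets of the nodes. Put
    \begin{equation*}
        a\defeq\max_k\frac{1}{\mu_{1,k}},\qquad
        b\defeq\frac{1}{K}\sum_{k=1}^K\frac{1}{\mu_{2,k}},\qquad
        \tilde{\mu}\defeq\frac{2}{a+b}.
    \end{equation*}
    We show in Section~\ref{sec:general} that
    $\Cu\geq\Cs/\max\{a,b\}\geq(\tilde{\mu}/2)\Cs$. The corresponding
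    factor in~\cite{kolte14} is $\tilde{\mu}/29$.
\end{remark}

\section{Proof of Theorem~\ref{thm:compare}}
\label{sec:compare}

Fix $\delta\in(0,1/3)$ and an $(N,M,P_1,P_2,\varepsilon)$ code
$(f,f_1,\ldots,f_K,\phi)$ for the synchronized network. Both stay fixed
while the repetition length $r$ below tends to infinity.

\subsection{Construction}

Let $D\defeq\lfloor(1-2\delta)\mu r\rfloor$, which is positive for large
$r$. For $n=1,\ldots,N$, let the window $W_n$ consist of the first $D$
integers in the interval
\begin{equation}
    \label{eq:window}
    \bigl((n-1+\delta)\mu r,\ (n-\delta)\mu r\bigr].
\end{equation}
For block length $T\defeq Nr$, the windows are disjoint subsets of
$\{1,\ldots,L\}$. Let $A\colon\R^N\to\R^T$ repeat each coordinate $r$
times and divide by $\sqrt{D}$, and define $B\colon\R^L\to\R^N$ by
\begin{equation*}
    (By)[n]\defeq\frac{1}{\sqrt{D}}\sum_{\ell\in W_n}y[\ell].
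\end{equation*}
Every node runs the given code, applying $B$ after receiving and $A$
before transmitting:
\begin{equation*}
    x=Af(w),\qquad v_k=Af_k(By_k),\qquad \hat{w}=\phi(By).
\end{equation*}

\subsection{Analysis}
\label{sec:analysis}

\subsubsection*{Behavior of the IDCs}

For an IDC $J$, put $\tau[n]\defeq s[1]+\dots+s[nr]$, with $\tau[0]=0$. On
input $Au$, its output equals $u[n]/\sqrt{D}$ at all positions in
$(\tau[n-1],\tau[n]]$. Let $\mathcal{G}$ be the event that
\begin{equation*}
    |\tau[n]-n\mu r|\leq\delta\mu r
    \quad\text{for all $n\leq N$ and all $2K$ IDCs.}
\end{equation*}
The number of conditions does not depend on $r$, so
$\Pp(\mathcal{G})\to1$ by the weak law of large numbers. On $\mathcal{G}$,
each window $W_n$ lies in $(\tau[n-1],\tau[n]]$ by~\eqref{eq:window}.
Hence every IDC $J$ in the network satisfies
\begin{equation}
    \label{eq:identity}
    BJAu=u\qquad\text{for all }u\in\R^N.
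\end{equation}

\subsubsection*{Probability of Error}

By~\eqref{eq:identity} and the linearity of $B$, on $\mathcal{G}$ we have
\begin{equation*}
    By_k=\sqrt{g}\,f(w)+Bz_k,\qquad
    By=\sqrt{h}\sum_{k=1}^Kf_k(By_k)+Bz.
\end{equation*}
Thus, on $\mathcal{G}$, the decision $\hat{w}$ is the one that the given
code makes over the synchronized network with noise vectors
$Bz_1,\ldots,Bz_K,Bz$. The rows of $B$ are orthonormal, so these vectors
are standard Gaussian, and they are independent of each other and of $w$.
Therefore, for large $r$,
\begin{equation*}
    \Pp(\hat{w}\neq w)\leq\varepsilon+\Pp(\mathcal{G}^c)\leq2\varepsilon.
\end{equation*}

\subsubsection*{Rate per Unit Energy}

We have $\|Au\|^2=(r/D)\|u\|^2$ for all $u$. The new code therefore meets
the power constraints $P_1/D$ and $P_2/D$, whether or not $\mathcal{G}$
occurs. It has the same number of messages as the given code and $r/D$
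times its energy. Since $D/r\geq(1-3\delta)\mu$ for large $r$, the value
$(1-3\delta)\mu\hat{R}$ is achievable without synchronization whenever
$\hat{R}$ is achievable with it. Letting $\delta\to0$ proves
Theorem~\ref{thm:compare}.\hfill\IEEEQED

\subsection{Generalization to Unequal Drifts and Causal Relays}
\label{sec:general}

Both variants of the model mentioned in~\cite{kolte14} are covered by the
same construction.

\subsubsection*{Unequal Drifts}

In the setting of Remark~\ref{rem:unequal}, take
$D\defeq\lfloor(1-2\delta)r\rfloor$. The source repeats each symbol
$\lceil ar\rceil$ times, relay $k$ repeats each symbol
$\lceil r/\mu_{2,k}\rceil$ times, and all divide by $\sqrt{D}$. On each
link, the position $\tau[n]$ at which the $n$th symbol ends satisfies
$\tau[n]/r\to n\lambda$ in probability. Here $\lambda=a\mu_{1,k}\geq1$ on
the link into relay $k$, and $\lambda=1$ on every link into the
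destination. Each receiver takes its windows from~\eqref{eq:window} with
its own $\lambda$ in place of $\mu$. Then~\eqref{eq:identity} again holds
on all links with probability tending to one, and the error analysis is
unchanged. As $r\to\infty$ and then $\delta\to0$, the energy tends to
\begin{equation*}
    N(aP_1+bKP_2)\leq\max\{a,b\}\,N(P_1+KP_2),
\end{equation*}
which proves Remark~\ref{rem:unequal}.

\subsubsection*{Causal Relays}

To obtain Theorem~\ref{thm:compare} with causal relays, pad the given code
before applying the construction. For an integer $N_0\geq\mu N$, append
$N_0$ zeros to the source codeword and prepend $N_0$ zeros to each relay
codeword. The receivers ignore the padded positions, and the energy is
unchanged. In the resulting code, each relay uses only samples up to time
$\mu Nr$ and is silent through time $N_0r\geq\mu Nr$.

\section{Proof of Theorem~\ref{thm:bounds}}
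\label{sec:bounds}

Throughout this section the network is synchronized.

\subsection{Upper Bound}

We measure information in nats and write $\mathsf{H}$ for differential
entropy. Let $z$ be a standard Gaussian vector in $\R^d$ independent of
$(w,u,q)$, and let $\hat{u}$ be a function of $q$. Conditioning reduces
entropy, and the Gaussian law maximizes entropy for a given second moment.
This gives the standard estimate
\begin{align}
    I(w;u+z\mid q)
    &\leq\mathsf{H}(u-\hat{u}+z)-\mathsf{H}(z)\nonumber\\
    &\leq\frac{d}{2}\ln\Bigl(1+\frac{\E\|u-\hat{u}\|^2}{d}\Bigr)
    \leq\frac12\E\|u-\hat{u}\|^2.
    \label{eq:gauss}
\end{align}

Consider a $(T,M,P_1,P_2,\varepsilon)$ code, and put $E_1\defeq TP_1$ and
$E_2\defeq KTP_2$. For a set $S$ of relays, let
$y_S\defeq(y_k)_{k\in S}$. Since $y_S$ determines $v_k$ for $k\in S$, two
applications of~\eqref{eq:gauss} give, for any real $c$,
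\begin{align}
    2I(w;y)
    &\leq2I(w;y_S)+2I(w;y\mid y_S)\nonumber\\
    &\leq|S|gE_1+h\,\E\Bigl\|\sum_{k=1}^Kv_k-c\sum_{k\in S}v_k\Bigr\|^2.
    \label{eq:cut}
\end{align}
We claim that
\begin{equation}
    \label{eq:info}
    2I(w;y)\leq G(E_1+E_2).
\end{equation}
Taking all relays and $c=1$ in~\eqref{eq:cut} gives the bound $KgE_1$.
Taking $S=\emptyset$ gives the bound $KhE_2$, by the Cauchy--Schwarz
inequality. This proves~\eqref{eq:info} unless $G=\sqrt{Kgh}<Kg$.

In that case, put each relay in $S$ with probability
$p\defeq\sqrt{h/(Kg)}<1$, independently of everything else, and let
$c=1/p$. The coefficients $1-\mathbf{1}\{k\in S\}/p$ of the vectors $v_k$
are independent with mean zero and variance $(1-p)/p$. All cross terms
therefore vanish when we average~\eqref{eq:cut} over $S$, leaving
\begin{equation*}
    2I(w;y)
    \leq pKgE_1+\frac{h(1-p)}{p}\sum_{k=1}^K\E\|v_k\|^2
    \leq\sqrt{Kgh}\,(E_1+E_2).
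\end{equation*}
This establishes~\eqref{eq:info}.

If $\hat{R}$ is achievable, then Fano's inequality and~\eqref{eq:info}
show that, for every $\varepsilon>0$ and all large $M$,
\begin{equation*}
    (1-\varepsilon)\ln M-\ln2\leq\frac{G\log M}{2\hat{R}}.
\end{equation*}
Letting $M\to\infty$ and then $\varepsilon\to0$ yields
$\hat{R}\leq G/(2\ln2)$.

\subsection{Lower Bound}

We use Shannon's coding theorem~\cite[Theorem~9.1.1]{cover06} in the
following form. Consider a real Gaussian channel whose input power
constraint corresponds to signal-to-noise ratio $\mathsf{SNR}$, and let
$R<\frac12\log(1+\mathsf{SNR})$. Then there are codes of length $T$ with
at least $2^{TR}$ codewords, each meeting the power constraint, whose
maximal probability of error tends to zero as $T\to\infty$.

Let the source have power $P_1\defeq1/G$, and let relay $k$ send
$\alpha y_k$, where $\alpha^2\defeq P_1/(K(1+gP_1))$. This is the choice
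made in~\cite{kolte14} when $G=\sqrt{Kgh}$; we use it in every regime. The
destination sees the Gaussian channel
\begin{equation*}
    y=\alpha K\sqrt{gh}\,x+\alpha\sqrt{h}\sum_{k=1}^Kz_k+z,
\end{equation*}
for which
\begin{equation*}
    \frac{1}{\mathsf{SNR}}
    =\frac{1+\alpha^2Kh}{\alpha^2K^2ghP_1}
    =\frac{G^2}{Kgh}+\frac{G}{Kh}+\frac{G}{Kg}\leq3.
\end{equation*}
For any $0<R<\frac12\log(4/3)$, we can hence send one of $M$ messages in
$T=\lceil(\log M)/R\rceil$ channel uses, with probability of error tending
to zero as $M\to\infty$.

To enforce the power constraint at the relays, fix $\eta>0$, set
$P_2\defeq(1+\eta)P_1/K$, and let relay $k$ stay silent if
$\|\alpha y_k\|^2>TP_2$. Given the message, $\|\alpha y_k\|^2$ has mean at
most $TP_1/K$ and variance at most $\alpha^4T(2+4gP_1)$. By Chebyshev's
inequality, this modification adds only $O(1/T)$ to the probability of
error.

The energy of the code is $T(2+\eta)/G$, so every positive
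$\hat{R}<RG/(2+\eta)$ is achievable. Letting $\eta\to0$ and
$R\to\frac12\log(4/3)$, we obtain
\begin{equation*}
    \Cs\geq\frac{\log(4/3)}{4}G>\frac{G}{10},
\end{equation*}
where the last step is the inequality $(4/3)^5>4$. Both bounds in
Theorem~\ref{thm:bounds} are now proved.\hfill\IEEEQED

\end{document}
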